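\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Topt}{T_{\mathrm{opt}}}
\newcommand{\Tloc}{T_{\mathrm{loc}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Which diffusion arrives first?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How soon can a probability density $f$ reach a prescribed entropy if its Kullback--Leibler rate of change is limited? Baranau recently derived the ``diffusion'' that gains the most entropy at each instant, $\partial_t f=-\kappa f(\ln f-\int f\ln f)$, and left the problem of the shortest total time open. We solve that problem. The unique optimum obeys the same equation with $-\ln f$ replaced by $1/W(B\sqrt f)$, where $W$ is the Lambert function and the number $B$ is fixed by the target. It is strictly faster than the locally optimal ``diffusion'' unless the initial density takes only two values. We then determine how much local optimality can cost. If $\max f/\min f\le e^R$ initially, the worst ratio of the two arrival times, over all densities and all targets, is $\sqrt R/\pi+O(\ln R)$. We also find the asymptotically sharp trade-off between the two times. The loss is not caused by ignorance of the target, since a single path reaches every entropy level within a factor $2\sqrt5$ of the optimal time.
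\end{abstract}

\section{Introduction}

Many processes in physics, sampling and generative modeling carry a concentrated distribution towards a featureless one. Ref.~\cite{baranau} asked which such process is the fastest. It measured progress by the entropy, limited the Kullback--Leibler divergence between consecutive densities, and maximized the entropy gained in each infinitesimal step. Its main result is the equation
\begin{equation}\label{eq:local}
\frac{\partial f}{\partial t}=-\kappa f\Big(\ln f-\int f\ln f\Big),\qquad
\kappa=\frac{A}{\sqrt{\int f\ln^2 f-\big(\int f\ln f\big)^2}},
\end{equation}
where $A$ is the permitted speed.

The general problem posed in \cite{baranau} is a brachistochrone problem: find the operator that minimizes the \emph{total time} needed to reach a given entropy. That problem was left open, as was the question whether Eq.~\eqref{eq:local} can be overtaken.

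We find the optimal operator and measure its advantage over Eq.~\eqref{eq:local}. The first task reduces to a projection onto a level set of the entropy, which has a closed form. The second is harder. The two processes end at different densities, the optimal time can be arbitrarily small, and the comparison has to hold uniformly in the initial density, the target and the dimension.

\subsection{Related Work}

\paragraph{Steepest entropy ascent and tempering.}
Up to a change of time, Eq.~\eqref{eq:local} is Beretta's steepest entropy ascent \cite{beretta08}, the gradient flow of the entropy in the Fisher--Rao metric. Ref.~\cite{beretta13} proposes the length of its trajectory as a measure of disequilibrium. The trajectory is known to be the tempering path $f_0^\beta/\int f_0^\beta$; see \cite{chopin}, which also derives the constant-speed schedule. Ref.~\cite{crucinio} shows that tempering the target of this flow does not accelerate it.

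\paragraph{Optimal paths with a fixed endpoint.}
Fisher--Rao geodesics are great circles for $\sqrt f$ \cite{wootters}. Ref.~\cite{gelman} uses them for path sampling and shows on normal distributions that tempering can be much worse. Refs.~\cite{pavlichin,ansbacher} minimize a sum of Kullback--Leibler steps between two given distributions. Ref.~\cite{koksal} poses a minimum-time problem with bounded Kullback--Leibler steps and a given endpoint. It bounds the number of steps of a greedy rule, but not its ratio to the optimum. The Lambert function appears in these three papers, and in the Jeffreys centroid \cite{nielsen}, through stationarity conditions similar to ours. In the present problem the endpoint is free and has to be found.

\paragraph{Lengths of non-optimal paths.}
Ref.~\cite{svv} proves square-root bounds on the length of cooling schedules. The bound of that type in our setting says that Eq.~\eqref{eq:local} needs time at most $\sqrt R/A$, and it follows from the Cauchy--Schwarz inequality. It does not control the ratio to the optimal time. Ratios of path length to geodesic distance are studied for central paths of barrier functions in \cite{nesterov}. Ref.~\cite{sharon} studies them for natural gradient descent, which there follows the mixture path to a given endpoint. We are not aware of an earlier sharp comparison of Eq.~\eqref{eq:local} with the optimum.

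\subsection{Contributions}

\begin{itemize}
\item We solve the minimum-time problem of \cite{baranau} for the entropy and the Kullback--Leibler restriction. We prove that the optimum is unique and give its evolution equation (Proposition~\ref{prop:main}).
\item We show that Eq.~\eqref{eq:local} is optimal only for two-valued densities (Proposition~\ref{prop:rigid}). We find its worst-case loss with the sharp leading constant (Propositions~\ref{prop:tradeoff} and~\ref{prop:ratio}).
\item We construct one path that is optimal up to a universal factor for all targets at once (Proposition~\ref{prop:anytime}).
\item We compute the exact worst-case time of Eq.~\eqref{eq:local} on $n$ cells, and give a smooth density on a segment for which it never reaches equilibrium (Propositions~\ref{prop:cells} and~\ref{prop:never}).
\end{itemize}

Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:global} states the main results. Sections~\ref{sec:special} and~\ref{sec:segment} treat particular densities. Section~\ref{sec:concl} lists what remains open. All proofs are in the appendices.

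\section{General formulation}\label{sec:form}

\paragraph{Densities.}
Let $(\Omega,\mu)$ be a probability space. Densities, integrals without a differential, and the $L^2$ norm $\|\cdot\|$ refer to $\mu$. Pointwise statements hold almost everywhere. Put
\[
D[f]=\int f\ln f,\qquad \KL(p\|q)=\int p\ln\frac pq .
\]
The main example is the normalized volume on a bounded domain. There the differential entropy is $H=\ln|\Omega|-D$, so $D$ is the entropy still to be gained, and $f=1$ is the uniform distribution. One can also take a finite set, or the Gaussian reference measure of a diffusion model.

\paragraph{The speed restriction.}
The restriction behind Eq.~\eqref{eq:local} is $\int(\partial_tf)^2/f=A^2$. (The Taylor expansion of $\KL(f_{t+dt}\|f_t)$ is half of this integral times $dt^2$. We keep the normalization of \cite{baranau}; the choice only rescales time.) The integral equals $4\|\partial_t\sqrt f\|^2$. We therefore call a path of densities \emph{admissible} if
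\[
\big\|\sqrt{f_t}-\sqrt{f_s}\big\|\le \tfrac A2|t-s|\qquad\text{for all }s,t.
\]
This class also contains slower and non-smooth paths. Square roots of densities lie on the unit sphere of $L^2$, where the distance is
\[
\angle(p,q)=\arccos\int\sqrt{pq}\in[0,\pi/2].
\]
Hence an admissible path from $p$ to $q$ takes time at least $2\angle(p,q)/A$. Equality holds only for the great-circle arc traversed at full speed.

\paragraph{The objective.}
Given $f_0$ and a target $h$ with $0\le h<D[f_0]<\infty$, let
\[
\Topt=\inf\{t:\ \text{some admissible path from $f_0$ has } D[f_t]\le h\}.
\]

\paragraph{The locally optimal competitor.}
Let $f_0$ be bounded and positive. Eq.~\eqref{eq:local} has the form $\partial_t\ln f=-\kappa(t)\ln f+\mathrm{const}(t)$, so its solution stays in the family
\[
p_\beta=\frac{f_0^\beta}{\int f_0^\beta},\qquad 0\le\beta\le1 .
\]
Write $d(\beta)=D[p_\beta]$ and $v(\beta)=\Var_{p_\beta}(\ln f_0)$. Then $\dot\beta=-A/\sqrt{v(\beta)}$, $d(0)=0$ and $d'(\beta)=\beta v(\beta)$. So Eq.~\eqref{eq:local} reaches the target at time
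\begin{equation}\label{eq:Tloc}
\Tloc=\frac1A\int_\alpha^1\sqrt{v(\beta)}\,d\beta,\qquad\text{where } d(\alpha)=h .
\end{equation}

\section{``Diffusion'' that is globally optimal in time}\label{sec:global}

\subsection{Main result: The optimal operator}\label{sec:operator}

Let $W$ be the principal branch of the Lambert function, $W(x)e^{W(x)}=x$. For $b\ge0$ define
\begin{equation}\label{eq:gb}
g_b=\frac{1}{Z_b}\,e^{2W(b\sqrt{f_0})},\qquad Z_b=\int e^{2W(b\sqrt{f_0})}.
\end{equation}

\begin{prop}\label{prop:main}
Let $0\le h<D[f_0]<\infty$.
\begin{enumerate}
\item[(a)] Exactly one number $b=B[f_0,h]\ge0$ satisfies $D[g_b]=h$.
\item[(b)] Let $\theta=\angle(f_0,g_b)$. Then $\Topt=2\theta/A<\pi/A$. The only admissible path that reaches the target at this time is
\begin{equation}\label{eq:arc}
\sqrt{f_t}=\frac{\sin(\theta-At/2)\sqrt{f_0}+\sin(At/2)\sqrt{g_b}}{\sin\theta},\qquad 0\le t\le\Topt .
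\end{equation}
\item[(c)] Along this path $D$ never increases. For $0<t<\Topt$, and also at $t=0$ if $f_0>0$, the path solves
\begin{equation}\label{eq:global}
\frac{\partial f}{\partial t}=\kappa f\Big(\Phi-\int f\Phi\Big),\qquad
\Phi=\frac1{W\big(B[f,h]\sqrt f\big)},\qquad
\kappa=\frac{A}{\sqrt{\int f\Phi^2-\big(\int f\Phi\big)^2}} .
\end{equation}
For $h=0$ one takes $\Phi=f^{-1/2}$ instead.
\end{enumerate}
\end{prop}

For a fixed target, the right-hand side of Eq.~\eqref{eq:global} depends only on the current density, so it is an operator in the sense of \cite{baranau}. Until the target is reached, it conserves mass, moves at speed exactly $A$, and keeps positive $C^1$ densities in $C^1$. It is optimal for each $f_0$ separately. It therefore minimizes the average arrival time, which is the criterion of \cite[Eq.~(3)]{baranau}, for every distribution of initial densities.

The proof shows that for $h>0$ we have $B[f_t,h]\to\infty$ as $t\to\Topt$. For a fixed value $f>0$,
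\[
2W(B)^2\Big(\frac1{W(B\sqrt f)}-\frac1{W(B)}\Big)\longrightarrow-\ln f\qquad(B\to\infty),
\]
and Eq.~\eqref{eq:global} is unchanged by increasing affine transformations of $\Phi$. In this sense Eq.~\eqref{eq:local} is the optimal rule for the last instant before arrival. It is rarely optimal for longer.

\begin{prop}\label{prop:rigid}
Let $f_0$ be bounded and positive, and let $0\le h<D[f_0]$. Then $\Tloc=\Topt$ if $f_0$ takes exactly two values, and $\Tloc>\Topt$ otherwise.
\end{prop}

\subsection{Main result: The price of local optimality}\label{sec:price}

We say that $f_0$ has \emph{log-range at most $R$} if $\esssup f_0\le e^R\essinf f_0$. For $\theta\in[0,\pi/2]$ let $z(\theta)\in[0,1]$ be the root of
\begin{equation}\label{eq:z}
z\,e^{(1-z^2)/2}=\sin\theta,\qquad\text{that is,}\qquad z(\theta)=\sqrt{-W(-e^{-1}\sin^2\theta)} .
\end{equation}

\begin{prop}\label{prop:tradeoff}
\begin{enumerate}
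\item[(a)] There is an absolute constant $C$ with the following property. On any probability space, let $f_0$ have log-range at most $R$, where $R\ge2$. Let $0\le h<D[f_0]$ and $\theta=A\Topt/2$. Then
\[
A\Tloc\le z(\theta)\sqrt R+C\theta\ln R .
\]
\item[(b)] Fix $\theta\in(0,\pi/2)$. On $[0,1]$ there are densities of log-range at most $R$, and targets, such that $A\Topt\le2\theta$ and $A\Tloc\ge(z(\theta)-o(1))\sqrt R$ as $R\to\infty$.
\end{enumerate}
\end{prop}

The error term in (a) is proportional to $\theta$. We can thus divide by $\Topt$, however close the target is.

\begin{prop}\label{prop:ratio}
For $R\ge2$, let $\rho(R)$ be the supremum of $\Tloc/\Topt$ over all probability spaces, all $f_0$ of log-range at most $R$, and all targets. Then
\[
\frac{\sqrt R-2}{\pi}\le\rho(R)\le\frac{\sqrt R}{\pi}+C\ln R .
\]
The lower bound already holds for smooth densities on a segment.
\end{prop}

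Since $\mu$ is arbitrary, the case $h=0$ is a statement about annealing. If the log-likelihood ratio of two distributions has oscillation at most $R$, the tempering path between them is at most $\sqrt R/\pi+C\ln R$ times longer than the Fisher--Rao geodesic. The constant $1/\pi$ cannot be lowered.

\subsection{One path for all targets}\label{sec:anytime}

Eq.~\eqref{eq:global} uses the target, whereas Eq.~\eqref{eq:local} does not. This knowledge is worth only a bounded factor.

\begin{prop}\label{prop:anytime}
Let $0<D[f_0]<\infty$. There is an admissible path from $f_0$, along which $D$ never increases, that reaches every level $h\in[0,D[f_0])$ by time $2\sqrt5\,\Topt(h)$.
\end{prop}

\section{Special solutions}\label{sec:special}

\subsection{Normal distributions and unbounded domains}

Ref.~\cite{baranau} gives normal and exponential solutions of Eq.~\eqref{eq:local} on the line and the half-line. On such domains no process is time-optimal, which is why we work with a finite reference measure.

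\begin{prop}\label{prop:infinite}
Let $f_0$ be a Lebesgue density with finite differential entropy on a domain of infinite volume. For every $t>0$, the entropies that admissible paths can reach at time $t$ are unbounded above.
\end{prop}

With the standard normal law on $\mathbb R^N$ as $\mu$, the problem is well posed. Start from the centered normal law with covariance $\sigma^2I$, $\sigma<1$, and take $h=0$. Then $v(\beta)=\frac N2k^2(1+k\beta)^{-2}$ with $k=\sigma^{-2}-1$, and we recover the familiar Fisher--Rao lengths
\[
A\Tloc=\sqrt{2N}\,\ln\frac1\sigma,\qquad
A\Topt=2\arccos\Big[\Big(\frac{2\sigma}{1+\sigma^2}\Big)^{N/2}\Big].
\]

\subsection{Piecewise constant densities}

\begin{prop}\label{prop:cells}
Divide $\Omega$ into $n\ge2$ cells of equal measure. Over all positive densities that are constant on each cell, and all targets,
\[
\sup A\Tloc=2\sum_{k=2}^n\arcsin\frac1{\sqrt k}=4\sqrt n+O(1).
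\]
\end{prop}

The sum is the total angle of the first $n-1$ triangles in the spiral of Theodorus. In comparison, $A\Topt<\pi$ for every $n$.

\section{Comparison on a segment}\label{sec:segment}

Here $\Omega=[0,1]$ with Lebesgue measure, and the target is the uniform distribution, $h=0$. Eq.~\eqref{eq:global} reaches it before time $\pi/A$. The first example gives the lower bound in Proposition~\ref{prop:ratio}.

\begin{prop}\label{prop:gauss}
Let $Y:[0,1]\to[0,R]$ be the quantile function of the density proportional to $e^{-y^2/(2R)}$ on $[0,R]$, and let $f_0\propto e^{Y}$. Then $A\Tloc\ge\sqrt R-2$.
\end{prop}

If the log-range is infinite, smoothness does not even guarantee arrival.

\begin{prop}\label{prop:never}
For the $C^\infty$ density $f_0(x)\propto\exp(-e^{1/x})$ we have $\Tloc=\infty$.
\end{prop}

\section{Conclusions and outlook}\label{sec:concl}

Under a Kullback--Leibler speed restriction, the fastest way to a given entropy is Eq.~\eqref{eq:global}. In the worst case, the locally optimal Eq.~\eqref{eq:local} is slower by the factor $\sqrt R/\pi+O(\ln R)$.

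Several questions remain. We do not know the true order of the second term of $\rho(R)$, or the best constant in Proposition~\ref{prop:anytime}. Both equations are non-local in space, and our results do not identify the best differential operator. They also do not cover conserved quantities such as the mean energy in \cite{beretta08}, which great circles need not preserve.

\appendix

\section{Proofs from Section \ref{sec:operator}}

\subsection{Preliminaries}

Throughout this appendix $0<D[f_0]<\infty$. Write $w=W(b\sqrt{f_0})\ge0$, so that
\begin{equation}\label{eq:lambert}
b\sqrt{f_0}=we^w=\sqrt{Z_b}\;w\sqrt{g_b}.
\end{equation}
Since $e^w\le1+we^w$, we have $1\le e^w\le1+b\sqrt{f_0}$ and $we^{2w}\le b\sqrt{f_0}\,(1+b\sqrt{f_0})$. By dominated convergence, $Z_b$, $D[g_b]$ and $\angle(f_0,g_b)$ are finite and continuous in $b\ge0$.

\begin{prop}\label{prop:cert}
For $b>0$ and every density $r$ with $D[r]<\infty$,
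\begin{equation}\label{eq:cert}
\int\sqrt{f_0r}\le\int\sqrt{f_0g_b}+\frac{\sqrt{Z_b}}{4b}\Big(D[r]-D[g_b]-\KL(r\|g_b)\Big).
\end{equation}
Moreover, $\angle(f_0,g_b)\to0$ as $b\to\infty$.
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:lambert} and $\sqrt{g_br}\le g_b+\frac12(r-g_b)$,
\[
b\int\sqrt{f_0r}\le b\int\sqrt{f_0g_b}+\frac{\sqrt{Z_b}}2\int w\,(r-g_b).
\]
Since $2w=\ln g_b+\ln Z_b$, the last integral equals
\[
\tfrac12\int(r-g_b)\ln g_b=\tfrac12\big(D[r]-\KL(r\|g_b)-D[g_b]\big).
\]
All terms are finite because $-\ln Z_b\le\int r\ln g_b\le D[r]$. This proves Eq.~\eqref{eq:cert}.

Taking $r=f_0$ gives $1-\int\sqrt{f_0g_b}\le\sqrt{Z_b}\,D[f_0]/(4b)$. The function $e^{2w}/b^2$ tends to zero pointwise and is at most $(1+\sqrt{f_0})^2$ for $b\ge1$. Hence $Z_b/b^2\to0$.
\end{proof}

Put $g_\infty=f_0$. We use Chebyshev's association inequality: two monotone functions of one random variable have non-negative covariance if they are monotone in the same direction, and non-positive covariance otherwise.

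\begin{prop}\label{prop:order}
Let $0\le b<b'\le\infty$. Then $g_{b'}/g_b$ is a strictly increasing function of $f_0$, and $D$ does not increase along the great-circle arc from $g_{b'}$ to $g_b$.
\end{prop}

\begin{proof}
The first claim is clear for $b=0$. For $b>0$ and $b'=\infty$ it follows from $f_0/g_b=Z_bw^2/b^2$. For $0<b<b'<\infty$, the function $xW'(x)=W(x)/(1+W(x))$ is strictly increasing, and hence so is $W(b'x)-W(bx)$.

On the arc at full speed, with $\theta_t=\angle(f_t,g_b)$, we have
$\partial_t\sqrt{f_t}=\frac A2(\sqrt{g_b}-\cos\theta_t\sqrt{f_t})/\sin\theta_t$. Thus
\begin{equation}\label{eq:velocity}
\partial_tf_t=\frac A{\sin\theta_t}\big(\sqrt{f_tg_b}-f_t\cos\theta_t\big).
\end{equation}
At interior points $\sqrt{f_t}=c_1\sqrt{g_{b'}}+c_2\sqrt{g_b}$ with $c_1,c_2>0$. So $\ln f_t$ is an increasing function of $f_0$, and $\sqrt{g_b/f_t}$ is a bounded decreasing function of $f_0$.

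On a compact interval of interior times there is an $M$ with $1/M\le f_t\le M(1+f_0)$ and $|\partial_tf_t|\le Mf_t$. As $D[f_0]<\infty$, we may differentiate under the integral:
\[
\frac{d}{dt}D[f_t]=\frac A{\sin\theta_t}\Cov_{f_t}\Big(\sqrt{g_b/f_t},\ \ln f_t\Big)\le0 .
\]
A bound $f_t\le M(1+f_0)$ holds on the whole arc, so $D[f_t]$ is continuous at its ends.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
(a) We have $D[g_0]=0$. By Proposition~\ref{prop:cert}, $g_b\to f_0$ in $L^1$, so Fatou's lemma gives $\liminf_{b\to\infty}D[g_b]\ge D[f_0]>h$. By continuity, some $b$ satisfies $D[g_b]=h$.

This $g_b$ is the unique density nearest to $f_0$ in angle among those with $D\le h$. For $h>0$ this follows from Eq.~\eqref{eq:cert}. For $h=0$ the only such density is $1$. Since $f_0$ is not constant, Proposition~\ref{prop:order} shows that different values of $b$ give different densities. Hence $b$ is unique.

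(b) Write $g=g_b$. An admissible path with $D[f_t]\le h$ satisfies
\[
At/2\ge\angle(f_0,f_t)\ge\angle(f_0,g)=\theta .
\]
Equality forces $f_t=g$ and forces the path to be the arc~\eqref{eq:arc}. That arc does attain equality. Finally, $g>0$ implies $\theta<\pi/2$.

(c) Monotonicity is Proposition~\ref{prop:order} with $b'=\infty$. Let $h>0$ and $t<\Topt$, so that $h<D[f_t]<\infty$. By Eqs.~\eqref{eq:arc} and~\eqref{eq:lambert},
\[
\sqrt{f_t}=\frac{(w+\lambda)e^w}{\|(w+\lambda)e^w\|},\qquad
\lambda=\frac{b\,\sin(At/2)}{\sqrt{Z_b}\,\sin(\theta-At/2)} .
\]
Put $B=e^\lambda\|(w+\lambda)e^w\|$. Then $W(B\sqrt{f_t})=w+\lambda$. So Eq.~\eqref{eq:gb}, applied to $f_t$ with parameter $B$, returns the same density $g$. By (a), $B=B[f_t,h]$. Note that $\lambda$ and $B$ tend to infinity as $t\to\Topt$.

It follows that $\sqrt g=k\,\Phi\sqrt{f_t}$ for some number $k>0$. For $h=0$ this holds with $k=1$. In both cases $k^2\int f_t\Phi^2=1$ and $k\int f_t\Phi=\cos\theta_t$. Substitution into Eq.~\eqref{eq:velocity} gives Eq.~\eqref{eq:global}, with $\kappa=Ak/\sin\theta_t$ equal to the stated value.
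\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

\begin{proof}
The locally optimal path is admissible. If $\Tloc=\Topt$, it is therefore the arc~\eqref{eq:arc}, and the functions $f_0^{\beta/2}$, $\beta\in[\alpha,1]$, lie in a two-dimensional space. A linear relation between three of them with equally spaced exponents is a non-trivial equation of degree at most two for a positive power of $f_0$. So $f_0$ takes at most two values, and it is not constant.

Conversely, let $f_0$ take two values. The densities constant on its two level sets lie on one great circle, and $p_\beta$ runs monotonically along it from $f_0$ to $1$. By Proposition~\ref{prop:order}, $g_b$ lies between these two points. Since $d$ is injective, $g_b=p_\alpha$, and the two paths coincide.
\end{proof}

\section{Proofs from Sections \ref{sec:price} and \ref{sec:anytime}}\label{app:price}

From now on $A=1$.

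\subsection{Preliminaries}

Let $f_0$ be non-constant, with log-range at most $R$, where $R\ge2$. Put
\[
Y=\ln\frac{f_0}{\essinf f_0}\in[0,R],\qquad \psi(\beta)=\ln\int e^{\beta Y},\qquad m=\psi'.
\]
Then $p_\beta=e^{\beta Y-\psi(\beta)}$, $0\le m\le R$, $m'=v$ and $d=\beta m-\psi$. Also $|v'|\le Rv$, because $v'$ is the third central moment of $Y$ under $p_\beta$. We write
\[
\ell(s_1,s_2)=\int_{s_1}^{s_2}\sqrt{v(s)}\,ds,\qquad
K(\beta)=\KL(p_\beta\|f_0)=\int_\beta^1(1-s)v(s)\,ds .
\]

The first two facts are standard. Eq.~\eqref{eq:hoeff} underlies Hoeffding's trade-off in hypothesis testing \cite{hoeffding}, and bounds of the type~\eqref{eq:hell} appear in \cite{birge}.

\begin{prop}
For every bounded density $q$ and every $\beta\in[0,1]$,
\begin{equation}\label{eq:hoeff}
(1-\beta)\big(D[q]-d(\beta)\big)+\beta\big(\KL(q\|f_0)-K(\beta)\big)=\KL(q\|p_\beta)\ge0 .
\end{equation}
If two densities satisfy $q\le Mp$ with $M\ge1$, then
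\begin{equation}\label{eq:hell}
\|\sqrt q-\sqrt p\|^2\le\KL(q\|p)\le(3+\ln M)\,\angle(p,q)^2 .
\end{equation}
\end{prop}

\begin{proof}
The difference $\KL(q\|p_\beta)-(1-\beta)D[q]-\beta\KL(q\|f_0)$ does not depend on $q$. Evaluating it at $q=p_\beta$ gives Eq.~\eqref{eq:hoeff}.

Next, $\KL(q\|p)=\int p\,F(\sqrt{q/p})$ with $F(x)=2x^2\ln x-x^2+1$. From $\ln x\ge1-1/x$ we get $F(x)\ge(x-1)^2$. For $x\le1$, the bound $\ln x\le x-1$ gives $F(x)\le(2x+1)(x-1)^2\le3(x-1)^2$. For $x\ge1$ the same bound gives
\[
F(x)=2(x-1)^2\ln x+2(2x-1)\ln x-x^2+1\le(3+\ln x^2)(x-1)^2 .
\]
It remains to use $\|\sqrt q-\sqrt p\|\le\angle(p,q)$.
\end{proof}

\begin{prop}\label{prop:endpoint}
Let $0\le s_1<s_2\le1$, and let $s_0$ be either $s_1$ or $s_2$. Then
\[
\ell(s_1,s_2)^2\le2e(1+\ln R)\int_{s_1}^{s_2}|s-s_0|\,v(s)\,ds .
\]
In particular, $\ell(\beta,1)^2\le2e(1+\ln R)K(\beta)$.
\end{prop}

\begin{proof}
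Let $\delta=\min(s_2-s_1,1/R)$ and $\omega(s)=\max(|s-s_0|,\delta)$. On the subinterval $I$ of length $\delta$ adjacent to $s_0$, the function $v$ varies by a factor at most $e$. Thus
\[
\int_I\omega v\,ds\le e\delta^2\min_Iv\le2e\int_I|s-s_0|\,v\,ds .
\]
Outside $I$ we have $\omega=|s-s_0|$. Also $\int_{s_1}^{s_2}ds/\omega=1+\ln((s_2-s_1)/\delta)\le1+\ln R$. The Cauchy--Schwarz inequality $\ell^2\le\int\omega v\,ds\int ds/\omega$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:z}
The function $z$ increases from $0$ to $1$, is $1/\sqrt2$-Lipschitz, and satisfies
\[
e^{-1/2}\sin\theta\le z(\theta)\le2\theta/\pi .
\]
For all $c>0$ and $\theta\in(0,\pi/2]$,
\begin{equation}\label{eq:zmax}
\tfrac1c\ln\big((1+c)\sin^2\theta\big)\le z(\theta)^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $u=1-z^2$. Eq.~\eqref{eq:z} gives $z'=\cos\theta/(ue^{u/2})$ and
\[
\cos^2\theta=1-(1-u)e^u=\int_0^uxe^x\,dx\le\tfrac12u^2e^u .
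\]
So $0\le z'\le1/\sqrt2$. The lower bound on $z$ is immediate from Eq.~\eqref{eq:z}.

For the upper bound, let $G(x)=\ln(\sin(\pi x/2)/x)+x^2/2$ on $(0,1]$. By the product formula for the sine,
\[
G'(x)=x-\sum_{k\ge1}\frac{2x}{4k^2-x^2}\ge x\Big(1-\sum_{k\ge1}\frac2{4k^2-1}\Big)=0 .
\]
Hence $G(z)\le G(1)=1/2$, which means $\sin(\pi z/2)\le ze^{(1-z^2)/2}=\sin\theta$.

Finally, $\ln((1+c)\sin^2\theta)=\ln((1+c)z^2)+1-z^2\le cz^2$, by $\ln x\le x-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tradeoff}(a)}

Let $g$ be the endpoint of the optimal path, so that $D[g]=h=d(\alpha)$ and $\angle(f_0,g)=\theta$. We split $g$ into a part dominated by a multiple of $f_0$ and a remainder of mass at most about $\sin^2\theta$. The locally optimal path matches the entropy of the first part in time $O(\theta\ln R)$. The remainder limits the entropy it still has to gain, and this gives the main term. Below, $C$ denotes absolute constants.

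\begin{proof}
\emph{Step 1: crude bounds.}
By Proposition~\ref{prop:order}, both terms of $\ln f_0=\ln g+\ln(f_0/g)$ are non-decreasing functions of $f_0$. So $\ln(f_0/g)$ has oscillation at most $R$. Its essential supremum is non-negative, and hence $g\le e^Rf_0$.

Eq.~\eqref{eq:hoeff} with $q=g$ and $\beta=\alpha$ gives $K(\alpha)\le\KL(g\|f_0)$ if $\alpha>0$. If $\alpha=0$, then $g=p_0$ and equality holds. By Eq.~\eqref{eq:hell},
\begin{equation}\label{eq:crude}
\|\sqrt{p_\alpha}-\sqrt{f_0}\|^2\le K(\alpha)\le(R+3)\theta^2 .
\end{equation}
Proposition~\ref{prop:endpoint} now gives $\Tloc^2\le2e(1+\ln R)(R+3)\theta^2$. This proves the claim for bounded $R$, so we may assume that $R$ exceeds a large absolute constant.

We also have $\Tloc^2\le\int_0^1v\,ds\le R$. If $\theta\ge\pi/2-2\pi R^{-1/2}$, then $\theta\ge1$, and the Lipschitz bound gives $\sqrt R\le z(\theta)\sqrt R+\sqrt2\,\pi$. The claim follows in this case too. We therefore assume $\theta<\pi/2-2\pi R^{-1/2}$ and put
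\[
\phi=(1+2R^{-1/2})\theta,\qquad\tau=\sin^2\phi,\qquad y=z(\phi)^2,\qquad\Lambda=\ln(4eR).
\]
Then $\phi\le2\theta$ and $\phi\le\pi/2-\pi R^{-1/2}$, so $1-\tau\ge4/R$. Also $\tau\le ey$.

\emph{Step 2: splitting the endpoint.}
Let $S=\{g>Rf_0\}$, $\tau_0=\int_Sg$ and $\sigma=\int_Sf_0\le\tau_0/R$. The Cauchy--Schwarz inequality on $S$ and on its complement gives
\[
\cos\theta\le\sqrt{\tau_0\sigma}+\sqrt{(1-\tau_0)(1-\sigma)}=\cos\big(\arcsin\sqrt{\tau_0}-\arcsin\sqrt\sigma\big).
\]
By convexity, $\arcsin\sqrt\sigma\le R^{-1/2}\arcsin\sqrt{\tau_0}$. Thus $\arcsin\sqrt{\tau_0}\le\theta/(1-R^{-1/2})\le\phi$, that is, $\tau_0\le\tau$.

The density $q=g\mathbf 1_{S^c}/(1-\tau_0)$ satisfies $q\le R^2f_0$ and $\angle(q,g)=\arcsin\sqrt{\tau_0}\le2\theta$. So $\angle(q,f_0)\le3\theta$, and Eq.~\eqref{eq:hell} gives $\KL(q\|f_0)\le9(3+2\ln R)\theta^2$.

The function $K$ is continuous and strictly decreasing, with $K(1)=0$. Define $\gamma\in[\alpha,1]$ by $K(\gamma)=\min\{K(\alpha),\KL(q\|f_0)\}$. By Proposition~\ref{prop:endpoint},
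\begin{equation}\label{eq:first}
\ell(\gamma,1)\le C\theta\ln R .
\end{equation}
In the next two steps we prove
\begin{equation}\label{eq:second}
\ell(\alpha,\gamma)\le\sqrt y\,(\sqrt R+\Lambda).
\end{equation}
We may assume $\gamma>\alpha$, so that $K(\gamma)=\KL(q\|f_0)$. Then $D[q]\ge d(\gamma)$. For $\gamma<1$ this follows from Eq.~\eqref{eq:hoeff}, and for $\gamma=1$ we have $q=f_0$. In particular $D[q]>D[g]$, so $\tau_0>0$.

\emph{Step 3: the entropy still to be gained.}
Let $P=\int_Sp_\alpha$. By Eq.~\eqref{eq:crude} and $\theta\le\frac\pi2\sqrt\tau$,
\[
\sqrt P\le\sqrt\sigma+\|\sqrt{p_\alpha}-\sqrt{f_0}\|\le\sqrt{\tau/R}+\tfrac\pi2\sqrt{(R+3)\tau}\le2\sqrt{R\tau}.
\]
Since $Y\ge0$, we have $\ln p_\alpha\ge-\psi(\alpha)=d(\alpha)-\alpha m(\alpha)$. Write $\ln g=\ln(g/p_\alpha)+\ln p_\alpha$ on $S$ and apply Jensen's inequality to the first term. This gives
\[
\int_Sg\ln g\ge\tau_0\ln\frac{\tau_0}{P}+\tau_0\big(d(\alpha)-\alpha m(\alpha)\big).
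\]
On the complement,
\[
\int_{S^c}g\ln g=(1-\tau_0)\big(D[q]+\ln(1-\tau_0)\big)\ge(1-\tau_0)\,d(\gamma)-\tau_0 .
\]
The two left-hand sides add up to $d(\alpha)$. Therefore
\[
(1-\tau_0)\big(d(\gamma)-d(\alpha)\big)\le\tau_0\,\alpha m(\alpha)+\tau_0\ln\frac{4eR\tau}{\tau_0}.
\]
As functions of $\tau_0\in(0,\tau]$, the left side decreases and the right side increases. We may thus replace $\tau_0$ by $\tau$. Using $d'(s)=sv(s)$, we obtain
\begin{equation}\label{eq:key}
(1-\tau)\int_\alpha^\gamma s\,v(s)\,ds\le\tau\big(\alpha m(\alpha)+\Lambda\big).
\end{equation}

\emph{Step 4: the remaining length.}
Suppose first that $\alpha\le R^{-1/2}$ and $\tau\le1/2$. Eq.~\eqref{eq:key} and Proposition~\ref{prop:endpoint} with $s_0=\alpha$ give, for large $R$,
\[
\ell(\alpha,\gamma)^2\le4e(1+\ln R)(\sqrt R+\Lambda)\,\tau\le R\tau/e\le Ry .
\]

In all other cases put $\bar\alpha=\max(\alpha,R^{-1/2})$. Either $\bar\alpha=\alpha$ or $\tau>1/2$, so
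\[
\bar\alpha-\alpha\le2\tau R^{-1/2}\le2eyR^{-1/2}.
\]
Let $c=(1-\tau)/(\tau\bar\alpha)$. Combining $\int_\alpha^\gamma v\,ds\le R-m(\alpha)$ with Eq.~\eqref{eq:key}, we find
\[
\int_\alpha^\gamma(1+cs)\,v\,ds\le R-m(\alpha)+\frac{\alpha m(\alpha)+\Lambda}{\bar\alpha}\le R+\Lambda\sqrt R .
\]
Since $1+c\bar\alpha=1/\tau$, Eq.~\eqref{eq:zmax} gives
\[
\int_\alpha^\gamma\frac{ds}{1+cs}\le(\bar\alpha-\alpha)+\frac1c\ln\big((1+c)\tau\big)\le y\,(1+2eR^{-1/2}).
\]
By the Cauchy--Schwarz inequality, $\ell(\alpha,\gamma)^2$ is at most the product of these two bounds. As $\Lambda\ge2e$ for large $R$, Eq.~\eqref{eq:second} follows.

\emph{Step 5: conclusion.}
By Proposition~\ref{prop:z}, $\sqrt y\le z(\theta)+\sqrt2\,\theta R^{-1/2}$ and $\sqrt y\le2\theta$. Adding Eqs.~\eqref{eq:first} and~\eqref{eq:second} gives $\Tloc\le z(\theta)\sqrt R+C\theta\ln R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tradeoff}(b)}

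\begin{proof}
We make the Cauchy--Schwarz inequality of Step 4 asymptotically tight. Put
\[
\tau=\sin^2\theta,\qquad y=z(\theta)^2,\qquad c=\frac1y-1,\qquad a=\frac{1-\tau}{c\tau}.
\]
Then $1+ca=1/\tau$ and $(1+c)\tau=e^{1-y}>1$, so $0<a<1$.

Let $\Gamma$ be a gamma variable with shape $R(1+c)/c^2$ and rate $1/c$, and let $X=R(1+c)/c-\Gamma$. For $s\ge0$ we have $\ln\mathbb Ee^{sX}=R\Psi(s)$, where
\[
\Psi(s)=\frac{1+c}{c^2}\big(cs-\ln(1+cs)\big),\qquad
\Psi'(s)=\frac{(1+c)s}{1+cs},\qquad
\Psi''(s)=\frac{1+c}{(1+cs)^2}.
\]
Let $\nu$ be the probability measure that equals $e^{-R\Psi(a)}$ times the law of $X$ on $(0,R]$ and has its remaining mass at $0$. Let $Y:[0,1]\to[0,R]$ be its quantile function. Take $f_0\propto e^Y$ and $h=(1-\tau)D[f_0]$.

The density $r=(1-\tau)f_0+\tau$ has $D[r]\le h$ by convexity, and $\int\sqrt{f_0r}\ge\sqrt{1-\tau}=\cos\theta$. Hence $\Topt\le2\theta$.

Fix $s\in(a,1)$. Tilting by $e^{sX}$ changes only the rate of $\Gamma$. After tilting, $X$ has mean $R\Psi'(s)$ with $0<\Psi'(s)<1$, variance $R\Psi''(s)$, and fourth central moment $O(R^2)$. So it lies in $(0,R]$ with probability $1-O(1/R)$. By the Cauchy--Schwarz inequality, conditioning on this event changes its mean by $o(\sqrt R)$ and its variance by $o(R)$. The atom at $0$ has $p_s$-probability $O(e^{-R(\Psi(s)-\Psi(a))})$, so it changes these moments by $o(1)$. As $R\to\infty$ we thus have
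\[
\frac{\psi(s)}R\to\Psi(s)-\Psi(a),\qquad
\frac{v(s)}R\to\Psi''(s),\qquad
\frac{d(s)}R\to\bar d(s):=s\Psi'(s)-\Psi(s)+\Psi(a).
\]
Also $D[f_0]=m(1)-\psi(1)\le R-\psi(s)$. Letting $s\to1$ and using $\Psi'(1)=1$, we get $\limsup D[f_0]/R\le\bar d(1)$.

Direct computation gives
\[
\bar d(a)=\frac{(1+c)(1-\tau)^2}{c^2\tau},\qquad
\bar d(1)-\bar d(a)=\frac{1+c}{c^2}\Big[\ln(1+cs)+\frac1{1+cs}\Big]_a^1=\frac{(1+c)(1-\tau)}{c^2}.
\]
So $\bar d(a)=(1-\tau)\bar d(1)$, and $\limsup h/R\le\bar d(a)<\bar d(s)$ for every $s\in(a,1)$. The exponent $\alpha$ in Eq.~\eqref{eq:Tloc} therefore satisfies $\limsup\alpha\le a$. By Fatou's lemma,
\[
\liminf_{R\to\infty}\frac{\Tloc}{\sqrt R}\ge\int_a^1\frac{\sqrt{1+c}}{1+cs}\,ds=\frac{\sqrt{1+c}}c\,(1-y)=\sqrt y=z(\theta).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ratio}}

\begin{proof}
For the upper bound, divide Proposition~\ref{prop:tradeoff}(a) by $\Topt=2\theta$ and use $z(\theta)\le2\theta/\pi$. The lower bound follows from Proposition~\ref{prop:gauss}, proved below, and $\Topt<\pi$.
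\end{proof}

\subsection{Proof of Proposition \ref{prop:anytime}}

\begin{proof}
We use the doubling strategy from search problems \cite{beck}. By continuity and Proposition~\ref{prop:cert}, there are $0=b_0<b_1<\cdots$ such that the densities $q_j=g_{b_j}$ satisfy $\theta_j:=\angle(f_0,q_j)=2^{-j}\theta_0$.

On $\{f_0>0\}$, both $\sqrt{q_j/f_0}$ and $\sqrt{q_{j+1}/f_0}$ are decreasing functions of $f_0$, by Proposition~\ref{prop:order}. Their covariance under $f_0$ is non-negative, so
\[
\int\sqrt{q_jq_{j+1}}\ge\cos\theta_j\cos\theta_{j+1}.
\]
Comparing factors in the product formula for the cosine shows that $\cos x\cos x'\ge\cos\sqrt{x^2+x'^2}$ whenever $x^2+x'^2\le\pi^2/4$. Angles between densities never exceed $\pi/2$, so in every case
\[
\angle(q_j,q_{j+1})\le\sqrt{\theta_j^2+\theta_{j+1}^2}=\tfrac{\sqrt5}2\,\theta_j .
\]
Join $\dots,q_2,q_1,q_0$ by great-circle arcs at full speed. Their lengths are summable and $q_j\to f_0$, so this is an admissible path from $f_0$. It reaches $q_j$ by time $\sum_{i\ge j}\sqrt5\,\theta_i=2\sqrt5\,\theta_j$. By Proposition~\ref{prop:order}, $D$ does not increase on any arc, and $D[q_j]\le D[f_0]$ for all $j$.

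Given $h$, let $g$ be the optimal endpoint and $\theta=\angle(f_0,g)\in(0,\theta_0]$. Choose $j$ with $\theta_j/2<\theta\le\theta_j$. Then $D[q_j]\le h$, since otherwise $b_j>0$ and Eq.~\eqref{eq:cert} with $b=b_j$, $r=g$ would give $\theta>\theta_j$. So the level $h$ is reached by time $2\sqrt5\,\theta_j<2\sqrt5\cdot2\theta=2\sqrt5\,\Topt$.
\end{proof}

\section{Proofs from Sections \ref{sec:special} and \ref{sec:segment}}

\subsection{Proof of Proposition \ref{prop:infinite}}

\begin{proof}
Here densities and angles refer to Lebesgue measure. Let $\theta=\min(t/2,1)$, and let $E$ be a set of finite positive volume. The density $r=f_0\cos^2\theta+|E|^{-1}\mathbf 1_E\sin^2\theta$ has $\angle(f_0,r)\le\theta$, so it can be reached at time $t$. By concavity,
\[
H[r]\ge H[f_0]\cos^2\theta+\sin^2\theta\,\ln|E|,
\]
and $|E|$ can be arbitrarily large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cells}}

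\begin{proof}
Order the values of $f_0$ as $c_1\ge\dots\ge c_n>0$, and let $P_k$ be the mass of cell $k$ under $p_\beta$. For $k\ge2$ define $\eta_k\in(0,\pi/2)$ by
\[
\sin^2\eta_k=\frac{P_k}{P_1+\dots+P_k}=\Big(\sum_{j\le k}(c_j/c_k)^\beta\Big)^{-1}.
\]
Each $\eta_k$ is monotone in $\beta$ and at most $\arcsin k^{-1/2}$. Let $x_k\in\mathbb R^k$ be the unit vector proportional to $(\sqrt{P_1},\dots,\sqrt{P_k})$. Then $x_k=(x_{k-1}\cos\eta_k,\ \sin\eta_k)$, so the derivatives in $\beta$ satisfy
\[
|x_k'|^2=|\eta_k'|^2+|x_{k-1}'|^2\cos^2\eta_k .
\]
Hence $\sqrt v=2|x_n'|\le2\sum_{k\ge2}|\eta_k'|$. Integration over $\beta$ gives the upper bound.

For the lower bound take $h=0$, $c_k\propto\exp(-M^k)$ and $\beta_k=M^{-k-1/2}$. As $M\to\infty$, $p_{\beta_k}$ tends to the uniform distribution on the first $k$ cells. Therefore
\[
\Tloc\ge2\sum_{k=2}^n\angle(p_{\beta_{k-1}},p_{\beta_k})\longrightarrow2\sum_{k=2}^n\arcsin\frac1{\sqrt k}.
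\]
The asymptotic form follows from $\arcsin k^{-1/2}=k^{-1/2}+O(k^{-3/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}

\begin{proof}
Under $p_\beta$, the variable $Y$ has density $\varphi(y)\propto e^{-(y-\beta R)^2/(2R)}$ on $[0,R]$, with mean $m(\beta)$. Integration by parts gives
\[
v=\int_0^R(y-m)(y-\beta R)\,\varphi\,dy=R-R\big[(y-m)\varphi\big]_0^R\le R .
\]
By symmetry, $m(1)=R-m(0)$. The value $m(0)$ is at most the mean $\sqrt{2R/\pi}$ of the untruncated half-normal law. Hence
\[
\Tloc=\int_0^1\sqrt v\,d\beta\ge\frac1{\sqrt R}\int_0^1v\,d\beta=\frac{R-2m(0)}{\sqrt R}\ge\sqrt R-2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:never}}

\begin{proof}
Put $U(x)=e^{1/x}$ and $L=\ln(1/\beta)$, and let $L\ge3$. The intervals
\[
I=\{\beta U\le\tfrac12\}=\Big[\frac1{L-\ln2},\,1\Big],\qquad
J=\{1\le\beta U\le2\}=\Big[\frac1{L+\ln2},\,\frac1L\Big]
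\]
have lengths at least $1/2$ and $1/(2L^2)$. Since $\int e^{-\beta U}\le1$, we have $p_\beta\ge e^{-2}$ on both. Values of $U$ on $I$ and on $J$ differ by at least $1/(2\beta)$. Thus
\[
v(\beta)=\frac12\iint\big(U(x)-U(x')\big)^2p_\beta(x)p_\beta(x')\,dx\,dx'\ge\frac{e^{-4}}{16\,\beta^2L^2}.
\]
The function $1/(\beta\ln(1/\beta))$ is not integrable at $0$, so the integral in Eq.~\eqref{eq:Tloc} diverges for $h=0$.
\end{proof}

\end{document}
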